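\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\def\E{{\bf E}}
\def\Pr{\mbox{{\bf Pr}}}
\def\whp{{\bf whp}}
\def\e{\varepsilon}
\def\Z{\mathbb{Z}}

\title{A short proof of the thresholds for rainbow Hamilton cycles in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H_{n,p,r}^{(k)}$ be the random $k$-uniform hypergraph with $n$ vertices and edge probability $p$, whose edges get independent uniform colors from $[r]$. Dudek, English and Frieze found the threshold for a rainbow $\ell$-Hamilton cycle in this hypergraph for all $k>\ell\ge2$ and $r\ge n/(k-\ell)$. For tight cycles with $k\ge4$ their threshold is sharp, and it equals $e^2/n$ when $r=n$.

In this note we give a short self-contained proof of their theorem, in which one geometric series bounds the second moment in all cases. Refining a single count in the proof gives the sharp threshold for every $\ell\ge3$.
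\end{abstract}

\section{Introduction}

Fix integers $k>\ell\ge1$ and put $s=k-\ell$. Throughout, $n$ is a multiple of $s$ and $m=n/s$. On the vertex set $\Z_n$ consider the $k$-uniform hypergraph
\[
C=\{E_i: i\in\Z_m\},\qquad E_i=\{is+1,\dots,is+k\},
\]
in which consecutive edges have $\ell$ common vertices. An \emph{$\ell$-Hamilton cycle} is an image $\pi(C)$ of $C$ under a permutation $\pi$ of $\Z_n$. It is called \emph{tight} if $\ell=k-1$ and \emph{loose} if $\ell=1$.

In the \emph{random hypergraph} $H_{n,p}^{(k)}$ the $k$-subsets of $\Z_n$ are edges independently with probability $p$. We write \whp\ for ``with probability tending to $1$ as $n\to\infty$'', and $\omega$ for an arbitrary function of $n$ that tends to infinity. Dudek and Frieze~\cite{DF} used the second moment method to show that for $\ell\ge2$ the threshold for an $\ell$-Hamilton cycle has order $n^{-s}$, and that $e/n$ is the sharp threshold for tight cycles when $k\ge4$. Narayanan and Schacht determined the remaining constants. Write
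\begin{equation}\label{eq:lambda}
k=hs+t\ \text{ with integers $h\ge1$ and $1\le t\le s$},\qquad \lambda=t!\,(s-t)!.
\end{equation}

\begin{theorem}[\cite{NS}]\label{thm:NS}
For $k>\ell\ge2$, the sharp threshold for an $\ell$-Hamilton cycle in $H_{n,p}^{(k)}$ is $\lambda e^s/n^s$.
\end{theorem}

\noindent
Chin~\cite{Chin} later proved that such a cycle appears \whp\ as soon as the expected number of them tends to infinity.

Giving the edges of $H_{n,p}^{(k)}$ independent uniform colors from $[r]$ produces $H_{n,p,r}^{(k)}$. A set of edges is \emph{rainbow} if its colors are distinct, so a rainbow $\ell$-Hamilton cycle requires $r\ge m$. Ferber and Krivelevich~\cite{FerK} showed that with $(1+\e)m$ colors the rainbow requirement costs at most a constant factor in $p$. The main theorem of Dudek, English and Frieze needs no spare colors. To state it, write $r=cn$, where $c\ge1/s$ may depend on $n$, and let
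\[
\alpha=
\begin{cases}
1 & \text{ if } c=1/s,\\
\left(1-\frac1{cs}\right)^{cs-1} & \text{ if } c>1/s.
\end{cases}
\]

\begin{theorem}[\cite{DEF}]\label{thm:main}
Fix $k>\ell\ge2$ and $\e>0$, and let $r=cn\ge m$.
\begin{enumerate}[(i)]
\item If $p\le(1-\e)\alpha e^{s+1}/n^s$, then \whp\ $H_{n,p,r}^{(k)}$ has no rainbow $\ell$-Hamilton cycle.
\item If $\ell\ge3$ and $p\ge K/n^s$, for a suitable constant $K=K(k)$, then \whp\ $H_{n,p,r}^{(k)}$ has a rainbow $\ell$-Hamilton cycle.
\item If $\ell=2$ and $p\ge\omega/n^{k-2}$, then \whp\ $H_{n,p,r}^{(k)}$ has a rainbow $2$-Hamilton cycle.
\item If $\ell=k-1\ge3$ and $p\ge(1+\e)\alpha e^2/n$, then \whp\ $H_{n,p,r}^{(k)}$ has a rainbow tight Hamilton cycle.
\end{enumerate}
\end{theorem}

\noindent
A separate theorem in~\cite{DEF} concerns loose cycles, which we do not treat. It has since been improved by the general rainbow threshold theorems of Bell, Frieze and Marbach~\cite{BFM} and of Han and Yuan~\cite{HY}. Those theorems lose at least an unspecified constant factor, so they do not give (iv).

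The purpose of this note is a short proof of Theorem~\ref{thm:main} that uses only Stirling's formula and the inequalities of Markov and Chebyshev. The difficulty lies in counting the ways in which two cycles can overlap. Earlier proofs break the overlap into connected pieces and keep track of their number, their sizes and the edges missing from them. The proof in~\cite{DEF} imports two such counts from~\cite{DF}, a crude one for (ii) and (iii) and a finer one for (iv). The sharper uncolored estimates distinguish two kinds of overlap~\cite{NS} or four regimes~\cite{Chin}. Here we record only the gap from each shared edge to the next. The bound is then a product with one factor for each shared edge, and the sum over all overlaps is a geometric series.

Several ingredients come from earlier work. Taking the second moment over permutations, paying a factor $e/n$ for each prescribed vertex, and observing that a shared tight path has a forced continuation are all from~\cite{DF}. Replacing the exact overlap by a sum over its subsets is standard; see, e.g.,~\cite{Chin}. Inequality~\eqref{eq:R} is an exact form of a comparison that is proved by calculus in~\cite{DEF}, and its consequence $R_b\ge e^{-b}$ is also used in~\cite{BFM}.

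A little more care in one step extends (iv) to all $\ell\ge3$. This rainbow counterpart of Theorem~\ref{thm:NS} appears to be new when $\ell<k-1$.

\begin{theorem}\label{thm:sharp}
Fix $k>\ell\ge3$ and $\e>0$, let $r=cn\ge m$, and put $p^*=\lambda\alpha e^{s+1}/n^s$. Then \whp\ $H_{n,p,r}^{(k)}$ has a rainbow $\ell$-Hamilton cycle if $p\ge(1+\e)p^*$, and \whp\ it has none if $p\le(1-\e)p^*$.
\end{theorem}

\medskip

{\bf Some notation:} We write $(N)_b=N(N-1)\cdots(N-b+1)$. We always assume that $n$ is large. Implied constants do not depend on $n$, $p$ or $r$.

\section{Proof of Theorem~\ref{thm:main}}

The number $(N)_b^{1/b}$ is the geometric mean of the $b$ largest elements of $[N]$. Hence
\begin{equation}\label{eq:mean}
(N)_b^{1/b}\ \ge\ (N)_d^{1/d}\ \ge\ (N!)^{1/N}\ \ge\ N/e\qquad\text{for }1\le b\le d\le N.
\end{equation}
Let $R_b=(r)_b/r^b$ be the probability that $b$ given edges receive distinct colors, and put
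\[
\rho=R_m^{1/m},\qquad q=\rho p.
\]
By \eqref{eq:mean} with $N=r$ and $d=m$,
\begin{equation}\label{eq:R}
R_b\ge\rho^b\quad\text{for }0\le b\le m,\qquad\text{and}\qquad\rho\ge1/e.
\end{equation}
Stirling's formula gives $R_m=\Theta\Big(\sqrt{\frac{r+1}{r-m+1}}\,\Big)(e\alpha)^{-m}$. The square root lies between $1$ and $\sqrt{m+1}$, so
\begin{equation}\label{eq:rho}
\rho=\frac{1+o(1)}{e\alpha}.
\end{equation}

Let $Y$ be the number of permutations $\pi$ for which $\pi(C)$ is present and rainbow in $H_{n,p,r}^{(k)}$. Since $n!\le en(n/e)^n$,
\begin{equation}\label{eq:first}
\E(Y)=n!\,q^m\le en\big(q(n/e)^s\big)^m.
\end{equation}
Under the hypothesis of (i), \eqref{eq:rho} gives $q(n/e)^s\le1-\e+o(1)$. Thus $\E(Y)\to0$, which proves~(i).

For the other parts, consider two cycles with exactly $b$ common edges. Coloring the common edges first, we see that both cycles are present and rainbow with probability
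\[
p^{2m-b}R_b\left(\frac{R_m}{R_b}\right)^2=\frac{q^{2m}}{p^bR_b}\le q^{2m-b},
\]
by \eqref{eq:R}. Let $B=|\pi(C)\cap C|$, where $\pi$ is a uniformly random permutation. By Chebyshev's inequality and symmetry,
\begin{equation}\label{eq:second}
\Pr(Y=0)\le\frac{\E(Y^2)}{\E(Y)^2}-1\le\E(q^{-B})-1.
\end{equation}
The colors play no further role, and one estimate covers all three parts.

\begin{claim}\label{claim}
Let $\theta=s!\,(e/n)^s/q$. If $\theta\le1-\delta$ for a fixed $\delta>0$, and $\theta n^{2-\ell}\to0$, then $\E(q^{-B})\le1+o(1)$.
\end{claim}

\begin{proof}[Proof of the claim]
For $I\subseteq\Z_m$ let $P(I)$ be the probability that $\pi(E_i)\in C$ for all $i\in I$. This is at least the probability that $I$ is exactly the set of such indices, so
\begin{equation}\label{eq:expand}
\E(q^{-B})\le1+\sum_{I\ne\emptyset}q^{-|I|}P(I).
\end{equation}

Fix $I$ of size $b\ge1$ and list it in cyclic order as $i_1,\dots,i_b$. Let $g_j\in[m]$ be the \emph{gap} from $i_{j-1}$ to $i_j$, where $i_0=i_b$, so that $g_1+\dots+g_b=m$. We start the list so that $g_1$ is a largest gap. Let $U=\bigcup_{i\in I}E_i$. Cutting $\Z_n$ after the last vertex of each $E_{i_j}$ gives arcs of lengths $g_js$, and $U$ contains exactly the last $\min\{g_js,k\}$ vertices of the $j$th arc. Therefore
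\begin{equation}\label{eq:U}
|U|=\sum_{j=1}^b\min\{g_js,k\}.
\end{equation}

The restriction of $\pi$ to $U$ is uniform among all injections $f:U\to\Z_n$, of which there are $(n)_{|U|}\ge(n/e)^{|U|}$ by \eqref{eq:mean}. Call $f$ \emph{good} if $f(E_i)\in C$ for all $i\in I$. We count good injections by revealing $f$ on $E_{i_1},\dots,E_{i_b}$ in turn. Step $1$ has at most $m\cdot k!$ possible outcomes: an edge of $C$ and a bijection onto it. Given the earlier steps, step $j\ge2$ has at most $a(g_j)$ possible outcomes, where
\[
a(g)=
\begin{cases}
s! & \text{ if } g=1,\\
k\cdot k! & \text{ if } 1<g<k/s,\\
m\cdot k! & \text{ if } g\ge k/s.
\end{cases}
\]
Indeed, the third bound always holds. If $g_j<k/s$, then $E_{i_j}$ meets $E_{i_{j-1}}$. We thus know a vertex of $f(E_{i_j})$, and this vertex lies in at most $k$ edges of $C$. If $g_j=1$, then we know $f$ on the $\ell$ vertices of $E_{i_{j-1}}\cap E_{i_j}$. Their image lies in at most two edges of $C$, because non-consecutive edges share fewer than $\ell$ vertices. One of these edges is $f(E_{i_{j-1}})$, so $f(E_{i_j})$ must be the other, and only the order of its remaining $s$ vertices is free. (The last edges of the list may also meet the first ones. This can only reduce the number of outcomes.)

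Dividing this count by $(n/e)^{|U|}$ and using \eqref{eq:U}, we obtain
\begin{equation}\label{eq:product}
q^{-b}P(I)\le\frac{m\cdot k!}{q}\left(\frac en\right)^{\min\{g_1s,k\}}\ \prod_{j=2}^bw(g_j),
\qquad w(g)=\frac{a(g)}{q}\left(\frac en\right)^{\min\{gs,k\}}.
\end{equation}
Here $w(1)=\theta$. Since $1/q=O(\theta n^s)$, we have $w(g)=O(1/n)$ for the fewer than $k$ gaps with $1<g<k/s$, and $w(g)=O(\theta n^{1-\ell})$ for $g\ge k/s$. Consequently
\[
W=\sum_{g=1}^mw(g)=\theta+O(1/n)+O(\theta n^{2-\ell})\le1-\delta/2.
\]
The factor in front of the product in \eqref{eq:product} is always $O(n)$. If $b\le n/k$, then the largest gap satisfies $g_1s\ge n/b\ge k$, and this factor is $O(\theta n^{1-\ell})$. Finally, $I$ is determined by $g_2,\dots,g_b$ together with $i_1$, which has $m\le n$ possible values. Summing \eqref{eq:product} over these choices gives
\[
\sum_{I\ne\emptyset}q^{-|I|}P(I)\le O(\theta n^{2-\ell})\sum_{1\le b\le n/k}W^{b-1}+O(n^2)\sum_{b>n/k}W^{b-1}=o(1).
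\]
By \eqref{eq:expand}, the claim follows.
\end{proof}

In view of \eqref{eq:second}, it remains to check the hypotheses of the claim. Note that $\rho\ge1/e$ implies $\theta\le k!\,e^k/(pn^s)$, and that for $\ell\ge3$ the second hypothesis follows from the first.

\medskip

\textbf{Part (ii): $\ell\ge3$.} With $K=2\,k!\,e^k$ we have $\theta\le1/2$.

\medskip

\textbf{Part (iii): $\ell=2$.} Here $\theta\le k!\,e^k/\omega\to0$.

\medskip

\textbf{Part (iv): $\ell=k-1\ge3$.} Now $s=1$, and \eqref{eq:rho} gives $\theta=\dfrac{e}{\rho pn}\le\dfrac{1+o(1)}{1+\e}$.

\medskip

This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

We keep the notation above, with $h$, $t$ and $\lambda$ as in \eqref{eq:lambda}, but now set $\theta=\lambda(e/n)^s/q$. By \eqref{eq:rho}, $\theta=(1+o(1))p^*/p$. The symmetry and the rigidity of $\ell$-paths used below were observed by Narayanan and Schacht~\cite{NS}.

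Suppose first that $p\le(1-\e)p^*$. Split each block $\{is+1,\dots,is+s\}$ into its first $t$ and its last $s-t$ vertices. Every edge of $C$ is a union of such parts, so the $\lambda^m$ permutations that preserve all parts also preserve $C$. Hence $Y>0$ implies $Y\ge\lambda^m$. By Markov's inequality and \eqref{eq:first},
\[
\Pr(Y>0)\le\E(Y)/\lambda^m\le en\,\theta^{-m}=o(1).
\]

Now suppose that $p\ge(1+\e)p^*$. By \eqref{eq:second}, it suffices to prove Claim~\ref{claim} with the new value of $\theta$. Only the count of good injections changes.

Call a step $j\ge2$ \emph{inner} if $i-1,i,\dots,i+h$ all belong to $I$, where $i=i_j$. We show that an inner step has at most $\lambda$ possible outcomes. Since $g_j=1$, the earlier steps determine the sets $f(E_{i-1})$ and $f(E_i)$, as before. An injection preserves sizes of intersections, so for a good $f$ the sets $f(E_{i-1}),f(E_i),\dots,f(E_{i+h})$ are distinct edges of $C$, each consecutive to the one before. The first two of them therefore determine the rest. Now $E_i\cap E_{i+h}$ consists of the last $t$ of the $s$ vertices of $E_i\setminus E_{i-1}$, and its image is the known set $f(E_i)\cap f(E_{i+h})$. This leaves at most $t!\,(s-t)!=\lambda$ outcomes.

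If a step $j\ge2$ has $g_j=1$ but is not inner, then one of $g_{j+1},\dots,g_{j+h}$ (indices modulo $b$) exceeds $1$. We charge the factor $s!$ for step $j$ to that gap. No gap is charged more than $h$ times. Thus \eqref{eq:product} remains valid with $a(1)=\lambda$, provided that all other values $a(g)$ and the initial factor $m\cdot k!$ are multiplied by $(s!)^h$. Then $w(1)=\theta$ again, and the other estimates change only in their implied constants. The rest of the proof of the claim applies unchanged. \qed

\end{document}
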